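\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CKh}{\mathcal{C}_{\mathit{Kh}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\AHH}{\mathcal{HH}}
\newcommand{\RW}{\mathcal{H}_{\mathit{RW}}}
\newcommand{\bP}{\mathbf{P}}

\title{A short construction of Cohen's spectral sequence for links in $S^1\times S^2$}
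\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cohen's theorem that the Rozansky--Willis homology of a link in $S^1\times S^2$ is the $E^2$-page of a spectral sequence converging to the Hochschild homology of a bordered Floer bimodule. Khovanov's arc algebras, bimodules and differential turn out to be forced by the skein triangle and the graded dimension of $\HFa(\#^rS^1\times S^2)$. The proof uses neither four-dimensional cobordism maps nor the pairing theorem for polygons.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kho02} assigns to an $(n',n)$-tangle diagram $T$, meaning one with $2n'$ endpoints on the left and $2n$ on the right, a complex $\CKh(T)$ of bimodules over the arc algebras $H_{n'}$ and $H_n$. When $n'=n$, the tangle closes up to a link $L\subset S^1\times S^2$, and Rozansky \cite{Roz10} proved that the Hochschild homology $\RW(L)=\HH(\CKh(T))$ is an invariant of $L$. Willis \cite{Wil21} generalized this invariant to connected sums of copies of $S^1\times S^2$.

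Ozsv\'ath and Szab\'o \cite{OS05} related the Khovanov homology of a link in $S^3$ to the Heegaard Floer homology of its branched double cover by a spectral sequence. Cohen \cite{Coh24} found an analogue for $\RW$, using differential algebras $\mathfrak{h}_n$ and $A_\infty$-bimodules $\CF^\beta(T)$ built from bordered Floer homology. The difficulty is to identify four operations with Khovanov's: the product on $H_*\mathfrak{h}_n$, its left and right actions, and the edge maps in the cube of resolutions. Cohen's proof, the only one we know of, first turns each operation into the map induced by a $4$-manifold and then computes that map. It relies on his composition theorem \cite{Coh23}, graph cobordism maps \cite{Zem15,HMZ18}, a pairing lemma of Cohen and Guth, the pairing theorem for polygons \cite{LOT16}, and the $2$-handle computations of \cite{OS05}.

We use none of these results. We need only the three-dimensional pairing theorems, the type-$D$ structure of one standard handlebody, and the description of a crossing as a mapping cone, which is already needed to define the filtration. From \cite{Coh24} we take only the definitions and the choice of filtration.

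Several ideas have precedents. Abouzaid and Smith \cite{AS19} study the symplectic arc algebra through generators of extremal degree and sequences of matchings differing by single saddles, and they pass from cups to caps and crossings by adjunction. We follow that outline. Anno \cite{Ann07} showed, in another setting, that skein triangles and a few further axioms determine an algebra of crossingless matchings. Our use of gradings to rigidify handlebodies is modeled on Hendricks--Lipshitz \cite[Section 4]{HL19}, who credit unpublished work of Lipshitz--Ozsv\'ath--Thurston. The main new steps are Proposition~\ref{prop:relations}, which obtains relations among saddles by compressing handlebodies until a morphism space is one-dimensional, and Proposition~\ref{prop:adjoint}, which obtains the adjunctions from a dimension count.

\subsection{Organization and Results}
Section 2 contains the definitions and the results we quote. In Section 3, we prove three short lemmas on morphisms between handlebodies. In Section 4, we use them to identify the algebras.

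\begin{theorem}\label{thm:algebra}
There are algebra isomorphisms $H_n\cong H_*\mathfrak{h}_n$ under which the bordered Floer bimodule of each cup induces the standard inclusion $H_{n-1}\to H_n$.
\end{theorem}

In Section 5, we show that the cups determine the caps and crossings, and deduce the main theorem of \cite{Coh24}. We write $mT$ for the mirror of $T$.

\begin{theorem}[{\cite[Theorem 1.3]{Coh24}}]\label{thm:main}
For every $(n',n)$-tangle diagram $T$, the bimodule $\CF^\beta(T)$ has a filtration with $H_*(\gr_*\CF^\beta(T))\cong\CKh(mT)$ as complexes of $(H_{n'},H_n)$-bimodules. If $n'=n$ and $mL\subset S^1\times S^2$ is the closure of $mT$, there is a spectral sequence
\[
E^2=\HH(\CKh(mT))=\RW(mL;\F_2)\ \Longrightarrow\ \AHH(\CF^\beta(T)).
\]
\end{theorem}

We do not revisit the other results of \cite{Coh24}, such as the non-formality of $\mathfrak{h}_n$.

\section{Background}

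We work over $\F=\F_2$. Quantum gradings are ignored, and homological gradings are taken up to an overall shift. Morphisms are composed from left to right, so $fg$ means $g\circ f$.

\subsection{Arc algebras and tangle bimodules}
The facts in this subsection come from \cite{Kho02}. Let $\mathfrak{C}_n$ be the set of crossingless matchings of $1,\dots,2n$. Write $a^!$ for the reflection of $a$, and $|D|$ for the number of components of a closed diagram $D$. The algebra $H_n=\bigoplus_{a,b\in\mathfrak{C}_n}\CKh(a^!b)$ is spanned by labelings of circles by $1$ or $x$. Let $1_{ab}$ label every circle of $a^!b$ by $1$, and let $x_p$ be the central element which multiplies the label of the circle through the endpoint $p$ by $x$. As an $\F[x_1,\dots,x_{2n}]$-module, $\CKh(a^!b)$ is generated by $1_{ab}$. Its defining relations are $x_p^2=0$, and $x_p=x_q$ whenever an arc of $a$ or of $b$ joins $p$ to $q$.

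Call $b$ and $c$ \emph{adjacent}, written $b\sim c$, if $c$ is obtained from $b$ by a planar saddle joining two distinct arcs. Right multiplication by $1_{bc}$ is then the saddle map from $a^!b$ to $a^!c$. Thus, if $p$ and $q$ lie one on each of the two new arcs of $c$,
\begin{equation}\label{eq:saddle}
1_{ab}1_{bc}=\begin{cases}1_{ac}&\text{if the saddle merges two circles,}\\ (x_p+x_q)1_{ac}&\text{if it splits a circle.}\end{cases}
\end{equation}

A tangle diagram is a product of cups, caps and crossings, and $\CKh$ takes products to tensor products over the arc algebras. Let $u=u_i$ be the \emph{cup}, the flat $(n,n-1)$-tangle joining the left endpoints $i$ and $i+1$. Adding a circle labeled $1$ defines a nonunital inclusion $j\colon H_{n-1}\to H_n$ with $j(1_{ab})=1_{ua,ub}$, and
\begin{equation}\label{eq:cup}
\CKh(u)=H_n\,j(1),\qquad j(1)\,H_n\,j(1)=j(H_{n-1})\oplus j(H_{n-1})\,x_i .
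\end{equation}
The \emph{cap} is $u^!$. The crossings $s_i^{\pm1}$ have resolutions $\id$ and $uu^!$. The complexes $\CKh(ms_i)$ and $\CKh(ms_i^{-1})$ are the saddle maps $\CKh(uu^!)\to H_n$ and $H_n\to\CKh(uu^!)$, respectively.

\subsection{Bordered Floer homology}
For a bordered $3$-manifold $Y$, put $P_Y=\CFD(Y)$, and write $\Hom=H_*\Mor$ for morphisms in the homotopy category of type-$D$ structures. A strongly bordered manifold $W$, with left and right boundaries $F_L$ and $F_R$, gives an additive functor $\Phi_W=\CFDA(W)\boxtimes-$ which preserves mapping cones. Homomorphisms of bimodules give natural transformations. We keep only the weight-zero summands and, as usual, choose models bounded enough for the box tensor products to be defined.

The branched double cover $\Sigma(t)$ of an even tangle $t$ in a ball is bordered by the linear pointed matched circle, and we put $P_t=P_{\Sigma(t)}$. For a tangle in $I\times D^2\subset I\times S^2$, a lift of $I\times\{\infty\}$ makes the cover strongly bordered. We quote three theorems of Lipshitz, Ozsv\'ath and Thurston.
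\begin{enumerate}
\item[(B1)] \cite{LOT15} We have $\Phi_WP_Y\simeq P_{W\cup Y}$ and $\Phi_W\Phi_{W'}\cong\Phi_{W\cup W'}$, and the identity cobordism induces the identity functor. In particular, mapping cylinders induce equivalences.
\item[(B2)] \cite[Theorem 1]{LOT11} We have $\Hom(P_Y,P_{Y'})\cong\HFa(-Y\cup Y')$.
\item[(B3)] \cite[Corollary 1.3]{LOT14} There are bimodule homomorphisms
\[
F^+\colon\CFDA(\Sigma(u_iu_i^!))\to\CFDA(\Sigma(\id)),\quad
F^-\colon\CFDA(\Sigma(\id))\to\CFDA(\Sigma(u_iu_i^!))
\]
with $\mathrm{Cone}(F^\pm)\simeq\CFDA(\Sigma(s_i^{\pm1}))$.
\end{enumerate}
No other property of $F^\pm$ will be used. Also, $P_{Y\#(S^1\times S^2)}\simeq P_Y\oplus P_Y$, as one sees by taking the connected sum of Heegaard diagrams in the region of the basepoint.

We need (B1) and (B2) in their graded forms; see \cite[Chapter 10]{LOT18}, \cite[Sections 6.5 and 7.1]{LOT15} and \cite[Section 6]{LOT11}. The algebra of a surface $F$ is graded by a central extension $G$ of $H_1(F;\Z)$ by $\langle\lambda\rangle\cong\Z$. If $Y$ is a handlebody, $P_Y$ is graded by a transitive $G$-set $S_Y$. Each $\mathrm{spin}^c$ summand of $\CFDA(W)$ is graded by a set $S_W$ with commuting, jointly transitive actions of $G_L$ and $G_R$, in which the two elements $\lambda$ act alike. The stabilizer of a point of $S_W$ projects onto the image of $H_2(W,\partial W)$ in $H_1(F_L)\oplus H_1(F_R)$. The module $\Phi_WP_Y$ is graded by $S_W\times_{G_R}S_Y$, and we always choose its equivalence with $P_{W\cup Y}$ to be graded.

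The \emph{degree} of a basic morphism $\mathbf{x}\mapsto\rho\otimes\mathbf{y}$ from $P_Y$ to $P_{Y'}$ is the orbit
\[
[\gr(\mathbf{x}),\gr(\rho)\gr(\mathbf{y})]\in G\backslash(S_Y\times S_{Y'}),
\]
and $\lambda$ acts on degrees through the second entry. Under (B2), $\lambda$-orbits of degrees correspond to $\mathrm{spin}^c$ structures, and the $\lambda$-action to the relative Maslov grading. Recall that $\HFa$ satisfies a K\"unneth formula and that $\HFa(\#^rS^1\times S^2)\cong H_*((S^1)^r)$ as relatively $\Z$-graded vector spaces \cite{OS04}. So if $-Y\cup Y'\cong\#^rS^1\times S^2$, the homogeneous decomposition is
\begin{equation}\label{eq:depth}
\Hom(P_Y,P_{Y'})=\bigoplus_{k=0}^r\Hom^k,\qquad\dim\Hom^k=\binom rk,
\end{equation}
where the degree of $\Hom^k$ is $\lambda^{-k}$ times that of $\Hom^0$. We call $k$ the \emph{depth}.

\subsection{Cohen's algebras and bimodules}\label{sec:definitions}
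Let $a_+$ be the matching $a$ with a new arc added below it, and let $T^+$ be the tangle $T$ with two horizontal strands added below it. The \emph{branched arc algebra} is
\[
\mathfrak{h}_n=\Mor(\bP_n,\bP_n),\qquad\text{where }\bP_n=\bigoplus_{a\in\mathfrak{C}_n}P_{a_+}.
\]
Write an $(n',n)$-tangle diagram as a product $T=T_1\cdots T_r$ of cups, caps and crossings. Let $M_i=\CFDA(\Sigma(T_i^+))$, using the model $\mathrm{Cone}(F^\pm)$ for a crossing, and let $M=M_1\boxtimes\cdots\boxtimes M_r$. Then
\[
\CF^\beta(T)=\Mor(\bP_{n'},M\boxtimes\bP_n).
\]
The left action of $\mathfrak{h}_{n'}$ is precomposition. The right $A_\infty$-action of $\mathfrak{h}_n$ is postcomposition with the components of the $A_\infty$-functor $M\boxtimes-$; in particular, $m_{0|1|1}(f,g)=f\,(\id\boxtimes g)$.

As a vector space, $\CF^\beta(T)$ is a sum over the vertices of the cube of resolutions, where a coordinate $0$ selects the source of $F^\pm$ and a coordinate $1$ its target. We filter it by the number of zeros, which no operation increases.

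\section{Morphisms between Handlebodies}

By a \emph{compression body} we mean a strongly bordered manifold $W$ obtained from a collar of $F_R$ by attaching $1$-handles, possibly none, on the left. Gluing $W$ to a handlebody gives a handlebody.

\begin{lemma}\label{lem:homogeneous}
Let $W$ be a compression body and $Y,Y'$ handlebodies with boundary $F_R$. Then $\Phi_W\colon\Hom(P_Y,P_{Y'})\to\Hom(P_{W\cup Y},P_{W\cup Y'})$ sends homogeneous elements to homogeneous elements, and acts on their degrees by a $\lambda$-equivariant map.
\end{lemma}

\begin{proof}
Since $H^2(W)\cong H^2(F_R)$, only one $\mathrm{spin}^c$ structure on $W$ has weight zero. The map $H_2(W,\partial W)\to H_1(F_R)$ is onto, because curves in $F_R$ can be moved off the feet of the handles. Hence $G_L$ alone acts transitively on $S_W$. If $f$ has degree $[s,t]$, then, since the structure maps are graded, every term of $\id\boxtimes f$ has degree $[(w,s),(w,t)]$ for some $w\in S_W$. By transitivity, this $G_L$-orbit does not depend on $w$.
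\end{proof}

\begin{lemma}[{cf.\ \cite[Lemmas 4.1 and 4.2]{HL19}}]\label{lem:identity}
For a handlebody $Y$, the identity of $P_Y$ has depth $0$. Hence depth makes $\End(P_Y)$ a nonnegatively graded algebra with $\End^0=\F$, and makes \eqref{eq:depth} a graded module over it.
\end{lemma}

\begin{proof}
Bordered handlebodies of the same genus $g$ differ by mapping cylinders. By (B1) and Lemma~\ref{lem:homogeneous}, we may therefore take $Y$ to be the $0$-framed handlebody for the split pointed matched circle. Then $P_Y$ has one generator $\mathbf{x}$, whose idempotent consists of the pairs $\{4i-3,4i-1\}$, and $\delta^1\mathbf{x}=\sum_{i=1}^g\rho_{4i-3,4i-1}\otimes\mathbf{x}$ \cite[Section 2.2]{HL19}. Strands never move downward, so $\Mor(P_Y,P_Y)$ is spanned by the maps $\mathbf{x}\mapsto\prod_{i\in J}\rho_{4i-3,4i-1}\otimes\mathbf{x}$ for $J\subset\{1,\dots,g\}$. By the formula for $\delta^1$, such a map has degree $\lambda^{-|J|}$ times that of the identity. So the identity has depth $0$. An endomorphism of depth $k$ thus has degree $[s,\lambda^{-k}s]$, and composing with it multiplies degrees by $\lambda^{-k}$.
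\end{proof}

\begin{definition}
Let $b$ and $c$ be flat tangles in a ball, possibly with closed circles. A \emph{skein map} is an element of $\Hom(P_b,P_c)$ whose cone is homotopy equivalent to $P_t$ for some one-crossing diagram $t$ with resolutions $b$ and $c$.
\end{definition}

The following rank count is standard.

\begin{lemma}\label{lem:rank}
For a crossingless matching $a$, each of the maps
\[
\Hom(P_a,P_b)\to\Hom(P_a,P_c),\qquad\Hom(P_c,P_a)\to\Hom(P_b,P_a)
\]
induced by a skein map is surjective if the corresponding saddle is a merge, and injective if it is a split.
\end{lemma}

\begin{proof}
The one-crossing diagram $a^!t$ is an unlink with $\min(|a^!b|,|a^!c|)$ components, and an $(r+1)$-component unlink has branched double cover $\#^rS^1\times S^2$. By (B2), the source and target of our map have dimensions $N$ and $2N$ in some order, and the third term of its exact triangle has dimension $N$. Its rank is therefore $\frac12(N+2N-N)=N$.
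\end{proof}

\section{Branched Arc Algebras}

It is convenient to treat all matchings in $\mathfrak{C}_{n+1}$ at once. For $a,b\in\mathfrak{C}_{n+1}$, put
\[
A_{ab}=\Hom(P_a,P_b),\qquad A=\bigoplus_{a,b}A_{ab},\qquad d(a,b)=n+1-|a^!b|.
\]
Each $\Sigma(a)$ is a handlebody of genus $n$, and the part $A_{ab}^k$ of depth $k$ has dimension $\binom{n-d(a,b)}{k}$. Let $\theta_{ab}$ be the nonzero element of $A_{ab}^0$. For $a\sim b$, put $y_{ab}=\theta_{ab}\theta_{ba}$.

As in \cite{Kho04}, $d$ is the distance in the adjacency graph. Indeed, a saddle on $b$ changes $d(a,b)$ by $\pm1$. If $a\neq b$, we can lower $d(a,b)$ by performing a saddle on $b$ along an arc which is innermost among the arcs of $a$ not in $b$.

\subsection{Relations among saddles}

\begin{lemma}\label{lem:theta}
Let $b\sim c$, and let $V\subset\Sigma(b)$ be the solid torus covering a small ball around the saddle.
\begin{enumerate}
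\item[(i)] $\theta_{bc}$ is a skein map, and it is the depth $0$ component of every skein map $P_b\to P_c$.
\item[(ii)] Suppose $\Sigma(b)=W\cup Y$, with $W$ a compression body and $V\subset Y$, and write $\Sigma(c)=W\cup Y'$ accordingly. Then $\theta_{bc}\in\Phi_W\Hom(P_Y,P_{Y'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B3) for four strands, there is a skein map between the two crossingless matchings of four points. In the situation of (ii), gluing on $Y\smallsetminus\operatorname{int}V$ turns it into a map $f\colon P_Y\to P_{Y'}$ such that $\Phi_Wf$ is a skein map. Taking $W$ to be a collar shows that skein maps $P_b\to P_c$ exist.

Let $g$ be any of them. The saddle from $b^!b$ to $b^!c$ is a merge, so $\theta_{bc}=eg$ for some $e\in A_{bb}$ by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:identity}, the depth $0$ components of $e$ and $g$ must be the identity and $\theta_{bc}$. In particular, $e$ is invertible, which proves (i).

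In (ii), $Y$ and $Y'$ are handlebodies, being obtained by cutting handlebodies along disks. By Lemma~\ref{lem:homogeneous}, the image of $\Phi_W$ is spanned by homogeneous elements. It therefore contains the depth $0$ component $\theta_{bc}$ of $\Phi_Wf$.
\end{proof}

\begin{proposition}\label{prop:relations}
The following hold in $A$.
\begin{enumerate}
\item[(R1)] If $a=a_0\sim a_1\sim\cdots\sim a_d=b$ and $d=d(a,b)\geq1$, then $\theta_{a_0a_1}\cdots\theta_{a_{d-1}a_d}=\theta_{ab}$. Moreover, $A_{ab}=A_{aa}\theta_{ab}$.
\item[(R2)] If $a\sim b$, then $y_{ab}\in A_{aa}^1$ and $y_{ab}\theta_{ab}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be the product in (R1). Each saddle from $a^!a_i$ to $a^!a_{i+1}$ is a merge, so $A_{aa}\pi=A_{ab}$ by Lemmas~\ref{lem:rank} and~\ref{lem:theta}. Hence $\pi$ has a nonzero component of depth $0$, and it remains to show that $\pi$ is homogeneous.

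Since all the saddles are merges, the two endpoints of any arc of any $a_i$ lie on a single circle of $a^!b$. So do the four endpoints involved in any one saddle. Assign distinct heights to the $n+1-d$ circles of $a^!b$, and move every endpoint, arc and saddle perpendicularly to the plane of the diagram, to the height of its circle. The isotopy of the boundary sphere is the same for all $i$. Between consecutive heights there are now $n-d$ horizontal disks in the ball, disjoint from all the $a_i$ and all the saddles.

Choose one of the two lifts of the boundary of each disk. The chosen curves bound disjoint disks in every $\Sigma(a_i)$. Their complement in the boundary surface is connected: the preimage of each layer of the sphere is connected, since the layer contains branch points, and consecutive preimages meet along the lifts not chosen. A neighborhood of the boundary surface and the lifted disks is thus a compression body $W$, independent of $i$, on which we fix any compatible strong bordering. We have $\Sigma(a_i)=W\cup Y_i$, where the $Y_i$ are handlebodies of genus $d$, and all the saddles take place in the $Y_i$.

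Now $-\Sigma(a)\cup\Sigma(b)$ is the connected sum of $-Y_0\cup Y_d$ with $n-d$ copies of $S^1\times S^2$, and $\dim A_{ab}=2^{n-d}$. So $\Hom(P_{Y_0},P_{Y_d})$ is one-dimensional. Its image under $\Phi_W$ is spanned by a homogeneous element, by Lemma~\ref{lem:homogeneous}, and contains $\pi$, by Lemma~\ref{lem:theta}(ii). This proves (R1), and shows that the image is $\F\theta_{ab}$.

For (R2), take $d=1$. Both $\theta_{ab}$ and $\theta_{ba}$ lie in the image of $\Phi_W$, so $y_{ab}\theta_{ab}\in\F\theta_{ab}$ and $y_{ab}\in\Phi_W\End(P_{Y_0})$. As $Y_0$ is a solid torus, the latter space lies in $A_{aa}^0\oplus A_{aa}^1$, by Lemmas~\ref{lem:homogeneous} and~\ref{lem:identity}. The element $y_{ab}$ is not invertible, since right multiplication by it on $A_{aa}$ factors through the smaller space $A_{ab}$. Hence $y_{ab}\in A_{aa}^1$, and $y_{ab}\theta_{ab}\in\F\theta_{ab}\cap A_{ab}^1=0$.
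\end{proof}

\begin{corollary}\label{cor:relations}
The following also hold.
\begin{enumerate}
\item[(R3)] If $a\sim b\sim c\sim b'\sim a$ is a cycle of four distinct matchings, then $y_{ab'}\theta_{ab}=\theta_{ab}y_{bc}\neq0$.
\item[(R4)] If three arcs of $a$ border a common region, and $b_1,b_2,b_3$ result from the saddles joining two of them, then $y_{ab_1}+y_{ab_2}+y_{ab_3}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Opposite vertices of the cycle have distance $2$, so (R1) gives
\[
\theta_{ab'}\theta_{b'a}\theta_{ab}=\theta_{ab'}\theta_{b'c}\theta_{cb}=\theta_{ac}\theta_{cb}=\theta_{ab}\theta_{bc}\theta_{cb}.
\]
This is nonzero by Lemma~\ref{lem:rank}, because the saddle from $a^!c$ to $a^!b$ is a split.

For (R4), number the ends of the three arcs cyclically so that the arcs are $(12),(34),(56)$. Replacing them by $(23),(45),(61)$ gives a matching $c$ adjacent to each $b_i$. By (R1), multiplication by $\theta_{ac}=\theta_{ab_i}\theta_{b_ic}$ maps $A_{aa}^1$ onto $A_{ac}^1$, so its kernel has dimension $n-(n-2)=2$. By (R2), this kernel contains each $y_{ab_i}$. These three vectors are nonzero and distinct, since by (R2) and (R3) the product $y_{ab_i}\theta_{ab_k}$ vanishes exactly when $i=k$. The three nonzero vectors of $\F^2$ sum to zero.
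\end{proof}

\subsection{The isomorphism}

\begin{lemma}\label{lem:dots}
There are elements $\xi_1,\dots,\xi_{2n+2}\in\bigoplus_aA_{aa}$, with $\xi_1=0$, such that
\[
(\xi_p+\xi_q)\theta_{aa}=\begin{cases}0&\text{if an arc of $a$ joins $p$ to $q$,}\\ y_{ab}&\text{if a saddle from $a$ to $b$ joins the arcs at $p$ and $q$.}\end{cases}
\]
They have square zero, and they commute with one another and with every $\theta_{ab}$.
\end{lemma}

\begin{proof}
Fix $a$, and regard $y_{ab}$ as a function of the two arcs $\alpha,\beta$ joined by the saddle. By (R4), on the arcs bordering any one region this function has the form $\xi(\alpha)+\xi(\beta)$, and we may add a constant to $\xi$. The incidence graph of arcs and regions is a tree. So these local functions can be adjusted to give one function $\xi$ on all arcs of $a$, vanishing on the arc at $1$. Define $\xi_p\theta_{aa}$ to be its value on the arc at $p$.

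We claim that $\xi_p+\xi_{p+1}$ commutes with $\theta_{ab}$ whenever $a\sim b$. If both matchings contain the arc $(p,p+1)$, both products are zero. If exactly one does, the saddle between them creates or destroys this arc. Then one product is zero and the other is $\theta_{ab}\theta_{ba}\theta_{ab}$, which vanishes by (R2). If neither does, let $a'$ and $b'$ be obtained from $a$ and $b$ by the saddle near the boundary which creates $(p,p+1)$. It is disjoint from the saddle between $a$ and $b$, so $a\sim b\sim b'\sim a'\sim a$ is a cycle of distinct matchings. Then (R3) gives $y_{aa'}\theta_{ab}=\theta_{ab}y_{bb'}$, as claimed.

As $\xi_1=0$, each $\xi_p$ commutes with the subalgebra generated by the $\theta_{aa}$ and the $\theta_{ab}$ with $a\sim b$. This subalgebra contains every $\xi_q$ and, by (R1), every $\theta_{ab}$. Finally, $(\xi_p+\xi_{p+1})^2=0$ by (R2), so $\xi_p^2=0$ by induction on $p$.
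\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
By Lemma~\ref{lem:dots}, there is a well-defined linear map
\[
\psi\colon H_{n+1}/(x_1)\to A,\qquad f(x_1,\dots,x_{2n+2})\,1_{ab}\mapsto f(\xi_1,\dots,\xi_{2n+2})\,\theta_{ab}.
\]
Its source is generated by the idempotents and the $1_{bc}$ with $b\sim c$, since by \eqref{eq:saddle} these generate every $1_{ab}$ and every $(x_p+x_{p+1})1_{aa}$. To see that $\psi$ is multiplicative, it therefore suffices to check \eqref{eq:saddle} in $A$. For a merge, $\theta_{ab}\theta_{bc}=\theta_{ac}$ by (R1). For a split,
\[
\theta_{ab}\theta_{bc}=\theta_{ac}\theta_{cb}\theta_{bc}=\theta_{ac}y_{cb}=(\xi_p+\xi_q)\theta_{ac}.
\]

Let $\omega_{ab}$ label the circle of $a^!b$ through the endpoint $1$ by $1$, and all other circles by $x$. Every nonzero ideal of $H_{n+1}/(x_1)$ contains some $\omega_{ab}$. We show that $\psi(\omega_{ab})\neq0$ by induction on $|a^!b|$. If $|a^!b|=1$, then $\psi(\omega_{ab})=\theta_{ab}$. Otherwise, two consecutive endpoints lie on different circles, and joining their arcs gives $c\sim b$ with $|a^!c|=|a^!b|-1$. Then $\omega_{ab}=\omega_{ac}1_{cb}$, so $\psi(\omega_{ab})=\psi(\omega_{ac})\theta_{cb}\neq0$ by Lemma~\ref{lem:rank}. Thus $\psi$ is injective, and it is bijective because its source and target have the same dimension. Its restriction to the summands indexed by pairs $(a_+,b_+)$ is an isomorphism $H_n\cong H_*\mathfrak{h}_n$.

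Finally, let $u$ be a cup. Then $W=\Sigma(u^+)$ is a compression body, so $\Phi_W$ sends homogeneous skein maps to homogeneous skein maps. By Lemma~\ref{lem:theta}(i), $\Phi_W\theta_{bc}=\theta_{u^+b,u^+c}$ whenever $b\sim c$. The multiplicative maps $\Phi_W\circ\psi$ and $\psi\circ j$ therefore agree on generators, and so are equal.
\end{proof}

\section{Bimodules and the Spectral Sequence}

Let $\mathcal{P}_n$ be the full subcategory of the homotopy category whose objects are equivalent to finite direct sums of the $P_{a_+}$, for $a\in\mathfrak{C}_n$. By Theorem~\ref{thm:algebra}, the functor $\Hom(\bP_n,-)$ identifies $\mathcal{P}_n$ with the category of finite direct sums of the left modules $H_n1_{aa}$, and it takes $\bP_n$ to $H_n$. A flat $(n',n)$-tangle $T$ then gives two functors $\mathcal{P}_n\to\mathcal{P}_{n'}$, namely
\[
\Phi_T:=\Phi_{\Sigma(T^+)}\qquad\text{and}\qquad\Psi_T:=\CKh(T)\otimes_{H_n}-.
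\]
Both take values in $\mathcal{P}_{n'}$ because, in either theory, adding a closed circle replaces an object by two copies of itself. For a cup $u=u_i$, both functors send the object indexed by $a$ to the one indexed by $ua$, and both act on morphisms by $j$. We identify them and write $U=\Phi_u=\Psi_u$.

\begin{proposition}\label{prop:adjoint}
There is an isomorphism $\Phi_{u^!}\cong\Psi_{u^!}$ which carries $F^+\colon U\Phi_{u^!}\to\id$ to Khovanov's saddle map. There is also one which does the same for $F^-\colon\id\to U\Phi_{u^!}$.
\end{proposition}

\begin{proof}
Let $(C,\varepsilon)$ be either $(\Phi_{u^!},F^+)$ or $(\Psi_{u^!},\text{saddle})$. We claim that, for $X\in\mathcal{P}_{n-1}$ and $Z\in\mathcal{P}_n$, the map
\[
\kappa\colon\Hom(X,CZ)\to\Hom(UX,Z),\qquad f\mapsto U(f)\,\varepsilon_Z,
\]
is bijective. We may assume that $X$ and $Z$ are indexed by matchings $a$ and $b$. Both spaces then have dimension $2^{|a^!u^!b|}$, so it is enough to prove surjectivity.

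The saddle from $(ua)^!uu^!b$ to $(ua)^!b$ is a merge, since it absorbs the circle in $u^!u$. Hence every morphism $UX\to Z$ has the form $g\,\varepsilon_Z$ with $g\colon UX\to UCZ$. In Khovanov's theory this holds because merge maps are onto; in the Floer theory it is Lemma~\ref{lem:rank}, as $F^+_Z$ is a skein map. Regard the central element $x_i$ as a natural endomorphism of the identity of $\mathcal{P}_n$. By \eqref{eq:cup}, we can write $g=U(f)+U(f')x_i$ with $f,f'\colon X\to CZ$. Naturality, first of $x_i$ and then of $\varepsilon$, gives
\[
x_i\,\varepsilon_Z=\varepsilon_Z\,x_i=UC(x_i)\,\varepsilon_Z .
\]
So $g\,\varepsilon_Z=\kappa\bigl(f+f'C(x_i)\bigr)$, which proves the claim.

Thus both choices of $C$ are right adjoint to $U$, with counit $\varepsilon$. Two right adjoints of a functor are isomorphic by an isomorphism respecting the counits, and this is the first assertion. For the second, reverse all arrows and use the second map in Lemma~\ref{lem:rank}. The same argument shows that $F^-$ and the saddle map are units exhibiting $\Phi_{u^!}$ and $\Psi_{u^!}$ as left adjoints of $U$.
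\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the filtration of Section~\ref{sec:definitions}, and let $T_i^v$ be the resolution of $T_i$ at a vertex $v$ of the cube. Then
\[
H_*(\gr_*\CF^\beta(T))=\bigoplus_v\Hom\bigl(\bP_{n'},\Phi_{T_1^v}\cdots\Phi_{T_r^v}\bP_n\bigr).
\]
The left action is precomposition, and the right action comes from functoriality in $\bP_n$. The differential consists of the terms which change one coordinate of $v$, so it is the sum of the maps obtained by applying $F^\pm$ in a single factor.

Replace $\Phi$ by $\Psi$ one factor at a time. At a cup, use Theorem~\ref{thm:algebra}. At a cap, use either isomorphism of Proposition~\ref{prop:adjoint}. At a crossing, use the isomorphism of that proposition belonging to its sign. All these isomorphisms are natural, so they commute with both actions and with the edge maps in the other factors. We obtain an isomorphism of complexes of bimodules
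\[
H_*(\gr_*\CF^\beta(T))\cong\bigoplus_v\Psi_{T_1^v}\cdots\Psi_{T_r^v}H_n\cong\CKh(mT_1)\otimes\cdots\otimes\CKh(mT_r)\cong\CKh(mT),
\]
where the tensor products are over the intermediate arc algebras.

Now let $n'=n$. The complex computing $\AHH(\CF^\beta(T))$ is $\bigoplus_{\ell\geq0}\CF^\beta(T)\otimes\mathfrak{h}_n^{\otimes\ell}$, with tensor products taken cyclically over the semisimple ground ring. As in \cite{Coh24}, filter it by $\ell$ plus the number of zeros of $v$. The terms of the differential which preserve this number are the differentials of $\mathfrak{h}_n$ and $\gr_*\CF^\beta(T)$. Those which lower it by exactly one are the edge maps, the product of $\mathfrak{h}_n$, and the two actions on $\gr_*\CF^\beta(T)$. By the K\"unneth formula and the isomorphism above, $(E^1,d^1)$ is the ordinary Hochschild complex of $H_n$ with coefficients in $\CKh(mT)$. Hence $E^2=\HH(\CKh(mT))$. The filtration is increasing, exhaustive and zero in negative levels, so the spectral sequence converges to $\AHH(\CF^\beta(T))$.
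\end{proof}

\end{document}
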